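# Tree-level FCNC in the B system with any number of singlet quarks: the smallest coupling compatible with a low CP asymmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** With one light vector-like down quark, a low CP asymmetry in $B\to J/\psi\,K_S$ requires a tree-level flavor-changing neutral current (FCNC), visible in rare $b\to d$ decays. With several singlets, the FCNC can cancel while box diagrams still change the asymmetry. We determine when this can happen. At one loop, for any number of singlets and any phases, we find the largest contribution to $B_d$ mixing allowed by a given $Zbd$ coupling and given limits on the Yukawa couplings and masses. For a 10% change of the mixing amplitude and a summed Yukawa product of one, the FCNC can be cancelled if and only if a singlet below 10.7 TeV is admitted. If all singlets are above 20.6 TeV, the $B_d\to\mu^+\mu^-$ amplitude must change by at least 16%. A second optimal inequality shows that a cancelled FCNC reappears in the flavor-diagonal $Z$ couplings.

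---

The Standard Model (SM) description of CP violation has become a precision test in the $B$ system. LHCb finds $a_{J/\psi}=0.726\pm0.014$ for the $B\to J/\psi\,K_S$ asymmetry [1], and CMS has reached a comparable precision [2]. The results are consistent with the SM, although they lie somewhat below the prediction of global fits [2]. Neglecting subleading decay amplitudes,

$$
a_{J/\psi}=\sin(2\beta-\arg\Delta),\qquad \beta=\arg\left(-\frac{\lambda_c}{\lambda_0}\right),\qquad \Delta=1+h. \tag{1}
$$

Here $\lambda_i=V_{ib}^*V_{id}$, the combination $\lambda_0=-\lambda_u-\lambda_c$ is fixed by charged-current decays, and $\Delta$ is the mixing amplitude divided by its SM value computed with $\lambda_0$. Since $|h|\ge|\sin\arg\Delta|$, lowering $a_{J/\psi}$ by 0.07 requires $|h|\gtrsim0.1$. There is room for such an effect: the generic fit of Ref. [3] gives $|h|=0.075^{+0.153}_{-0.064}$. Meanwhile, LHCb has reported evidence for $B_d\to\mu^+\mu^-$, with a branching ratio of $(1.14\pm0.4)\times10^{-10}$ [4], to be compared with $(1.03\pm0.05)\times10^{-10}$ in the SM [5].

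In this paper we ask how far these two observables are tied together in models with isosinglet down quarks. Barenboim, Botella and Vives found that, with one singlet, a low asymmetry implies a large $Zbd$ coupling and an ${\cal O}(20)$ enhancement of $b\to d\,l\bar l$ [6]. They later constrained the $Z$ couplings for $n$ singlets [7]. The enhancement is now excluded, but it was obtained without the box diagram containing the heavy quarks. Ishiwata, Ligeti and Wise computed this box and showed that it dominates at large mass [8]. Bobeth, Buras, Celis and Jung showed that mixing and rare decays together then determine the mass [9]. These works and later analyses [10] correlate the observables for a single heavy multiplet; see Ref. [11] for a review. With several singlets the correlation can be destroyed by cancellations, and we know of no published bound that controls them. We obtain the optimal bound for arbitrary $n$, Eq. (17), and a companion bound on the diagonal couplings, Eq. (19).

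The model contains $n$ vector-like singlets $D_k$ of charge $-1/3$. In the basis where their mass matrix and the SM down-quark Yukawa matrix are diagonal, the new terms are

$$
-{\cal L}=\sum_{k=1}^n\Big(M_k\,\bar D_{Lk}D_{Rk}+\sum_{\alpha=d,s,b}y_{k\alpha}\,\bar q_{L\alpha}H D_{Rk}\Big)+{\rm h.c.} \tag{2}
$$

At leading order in $v^2/M_k^2$, with $v=246$ GeV, the weak-isospin coupling of the $Z$ to left-handed down quarks is multiplied by

$$
U_{\alpha\beta}=\sum_{i=u,c,t}V_{i\alpha}^*V_{i\beta}=\delta_{\alpha\beta}-\frac{v^2}{2}\sum_k\frac{y_{k\alpha}y_{k\beta}^*}{M_k^2}. \tag{3}
$$

We write $U_{bd}=\sum_ku_k$, where $u_k$ is the contribution of $D_k$, and $\xi_\alpha=1-U_{\alpha\alpha}$. Note that $\lambda_t=\lambda_0+U_{bd}$. Our only assumptions on the parameters are

$$
M_k\ge M\gg v,\qquad \sum_k|y_{kb}\,y_{kd}|\le p. \tag{4}
$$

A limit on $p$ is needed, since otherwise every $Z$ coupling could be sent to zero at fixed box amplitude. The sum in Eq. (4) cannot grow with $n$ in a perturbative theory: it is at most half of $\sum_{k\alpha}|y_{k\alpha}|^2$, which enters the anomalous dimension of the Higgs field. Using perturbativity to bound the scale behind a flavor effect is a familiar idea [12].

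The amplitude for $B_d\to\mu^+\mu^-$ is proportional to $Y_0\lambda_t-\kappa U_{bd}$, with $\kappa=\pi^2v^2/M_W^2=92.6$ [6]. For $b\to d\nu\bar\nu$, $Y_0$ is replaced by $X_0$. The Inami–Lim functions [13], at $m_t=163$ GeV, are $Y_0=0.944$, $X_0=1.48$ and $S_0=2.31$. The coefficient of $(\bar b_L\gamma^\mu d_L)^2$ in the $\Delta B=2$ Hamiltonian is $G_F^2M_W^2/4\pi^2$ times

$$
S_0\lambda_t^2-8Y_0\lambda_tU_{bd}+4\kappa U_{bd}^2+\frac{1}{4M_W^2}\sum_{k,l}u_ku_l\,F(M_k^2,M_l^2), \tag{5}
$$

where

$$
F(x,x')=\int_0^\infty\frac{x\,x'\,dt}{(t+x)(t+x')}=\frac{x\,x'\ln(x/x')}{x-x'}. \tag{6}
$$

The first three terms are those of Ref. [14]; for their effective-theory treatment see Ref. [15]. The last term is the heavy box [8, 9, 11]. In it, each fermion line supplies $y_{kb}y_{kd}^*\,\gamma\!\cdot\!q/(q^2-M_k^2)$ and the two neutral scalars supply $1/q^4$, which gives the integral in Eq. (6). It is the same integral as in the Goldstone box of the SM, normalized by $S_0(x)\to x/4$.

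It is convenient to measure the FCNC against the SM amplitude for the rare decay:

$$
\epsilon_k=\frac{\kappa\,u_k}{Y_0\lambda_0},\qquad \epsilon=\sum_k\epsilon_k . \tag{7}
$$

With $|\lambda_0|=8.6\times10^{-3}$ we have $|U_{bd}|=8.8\times10^{-5}|\epsilon|$. The dimuon and dineutrino amplitudes, in SM units, are $1-\epsilon$ and $1-0.64\,\epsilon$. Equations (4) and (5) become

$$
h=-a\epsilon+b\epsilon^2+\frac{c}{\Lambda^2}\sum_{k,l}\epsilon_k\epsilon_lF(M_k^2,M_l^2),\qquad \sum_k|\epsilon_k|M_k^2\le p\Lambda^2, \tag{8}
$$

with

$$
\begin{aligned}
a&=\frac{(8Y_0-2S_0)Y_0}{\kappa S_0}=0.0129, & b&=\frac{4Y_0^2}{\kappa S_0}=0.0167,\\
c&=\frac{Y_0}{8\pi^2S_0|\lambda_0|}=0.602, & \Lambda^2&=\frac{\kappa v^2}{2Y_0|\lambda_0|}=(18.6\ {\rm TeV})^2 .
\end{aligned} \tag{9}
$$

We have dropped relative corrections of order $1/\kappa$ to the tree-level terms. Without the box, $|h|\simeq0.4$ gives $|\epsilon|\simeq5$, which is the situation of Ref. [6].

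The difficulty is that rare decays measure only the sum of the $\epsilon_k$, whereas the box depends on each of them. Define $x_k=M_k^2/M^2$ and $z_k=\epsilon_kM^2/p\Lambda^2$. The box term in Eq. (8) is then $(cp^2\Lambda^2/M^2)\,Q$, with

$$
Q=\sum_{k,l}z_kz_lF(x_k,x_l)=\int_0^\infty g(t)^2\,dt,\qquad g(t)=\sum_k\frac{z_kx_k}{t+x_k}. \tag{10}
$$

We seek the maximum of $|Q|$ over all $n$ and all complex $z_k$, subject to

$$
x_k\ge1,\qquad \sum_k|z_k|x_k\le1,\qquad \Big|\sum_kz_k\Big|\le w. \tag{11}
$$

The first two conditions give $|\sum_kz_k|\le1$, so we may take $0\le w\le1$. We shall use the identity

$$
F(x,x')=\frac{x+x'}{2}\,\sigma\!\left(\frac{x'}{x}\right),\qquad \sigma(r)=\frac{2r\ln r}{r^2-1}=\frac{\ln r}{\sinh\ln r}. \tag{12}
$$

The function $\sigma$ is invariant under $r\to1/r$ and decreases from 1 to 0 for $r\ge1$.

Let us first remove the phases. If $2\theta=\arg Q$, then

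$$
|Q|=\int_0^\infty\Big[({\rm Re}\,e^{-i\theta}g)^2-({\rm Im}\,e^{-i\theta}g)^2\Big]dt\le\int_0^\infty({\rm Re}\,e^{-i\theta}g)^2\,dt. \tag{13}
$$

The real numbers ${\rm Re}(e^{-i\theta}z_k)$ again satisfy Eq. (11). It is therefore enough to consider real $z_k$, for which $Q$ is a convex quadratic form.

Next we fix the masses. We may assume $n\ge2$, since a decoupled singlet can always be added. The region $\sum_k|z_k|x_k\le1$ is a cross-polytope, and the last condition in Eq. (11) cuts it with a slab. A convex function takes its maximum at a vertex of the resulting polytope. Such a vertex is either a vertex of the cross-polytope or a point where one of its edges crosses a plane $\sum_kz_k=\pm w$. In both cases at most two of the $z_k$ are non-zero and $\sum_k|z_k|x_k=1$.

If the non-zero $z_k$ have the same sign, or there is only one, Eq. (12) and $\sigma\le1$ give

$$
Q\le\Big|\sum_kz_k\Big|\sum_l|z_l|x_l\le w .
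$$

If they have opposite signs, we choose the overall sign so that $z_1<0$ belongs to $x_1=x$ and $z_2>0$ to $x_2=rx$, with $r\ge1$. Their sum is $s=\pm w$, so that

$$
z_1=-\frac{1/x-rs}{1+r},\qquad z_2=\frac{1/x+s}{1+r}.
$$

Substituting in $Q=x\,[z_1^2+rz_2^2+(1+r)\sigma z_1z_2]$, with $\sigma=\sigma(r)$, we get

$$
Q=\frac{1}{1+r}\left[\frac{1-\sigma}{x}+(r-1)\sigma s+r(1+\sigma)\,w^2x\right]. \tag{14}
$$

The signs of $z_1$ and $z_2$ restrict $x$ to $[1,1/rw]$ for $s=w$, and to $[1,1/w]$ for $s=-w$. At fixed $r$, Eq. (14) is convex in $x$, so only the endpoints matter. At the upper endpoint one coupling vanishes and $Q\le w$. For $w=0$ there is no upper endpoint, but $Q$ does not increase with $x$. At $x=1$ the two signs of $s$ give

$$
\begin{aligned}
Q_+&=w+\frac{(1-wr)\,[\,1-w-(1+w)\sigma\,]}{1+r},\\
Q_-&=w+\frac{(1-w)\,[\,1-wr-(1+wr)\sigma\,]}{1+r}.
\end{aligned}
$$

For $r\le1/w$, Eq. (14) shows that $Q_-\le Q_+$. For $r>1/w$, only $s=-w$ is possible, and then $Q_-\le w$. Finally, $Q_+=w$ at $r=1/w$. We have thus proved that $|Q|\le\Phi(w)$, where

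$$
\Phi(w)=w+\max_{1\le r\le1/w}\frac{(1-wr)\,[\,1-w-(1+w)\sigma(r)\,]}{1+r}. \tag{15}
$$

Equality is reached, with $\sum_kz_k=w$, by the configuration that defines $Q_+$. Since the regions in Eq. (11) grow with $w$, the function $\Phi$ is non-decreasing.

This function has two regimes. The square bracket in Eq. (15) increases with $r$. Hence $\Phi(w)=w$ exactly when the bracket is non-positive at $r=1/w$, that is, when $2w\ln(1/w)\ge(1-w)^2$. With $w=e^{-t}$ this reads $t\ge\cosh t-1$, which holds for $0\le t\le1.616$. At $w=0$ we must maximize $[1-\sigma(r)]/(1+r)$, and the maximum lies at $r\simeq5.6$. Therefore

$$
\Phi(w)=w\quad{\rm for}\quad w\ge w_c=0.199,\qquad\qquad \Phi(0)=0.0552 . \tag{16}
$$

Above $w_c$, no collection of singlets does better than a single one. Below $w_c$, the optimum is a pair with couplings of opposite sign, the lighter one having the smallest allowed mass.

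Returning to the physical variables, every model that satisfies Eq. (4) obeys

$$
\boxed{\;\big|\,h+a\epsilon-b\epsilon^2\,\big|\;\le\;\frac{c\,p^2\Lambda^2}{M^2}\;\Phi\!\left(\frac{|\epsilon|M^2}{p\Lambda^2}\right)\;} \tag{17}
$$

This is our main result. For every $p$ and $M$, and every complex $\epsilon$ with $|\epsilon|\le p\Lambda^2/M^2$, it is saturated by one or two singlets. The proof gives slightly more. By Eq. (13), $|\epsilon|$ in the argument of $\Phi$ can be replaced by $|{\rm Re}(e^{-i\theta}\epsilon)|$, where $2\theta$ is the phase of $h+a\epsilon-b\epsilon^2$. The mixing phase thus selects the component of the FCNC that has to be present.

A cancellation in $U_{bd}$ cannot extend to the diagonal couplings, which are sums of positive terms. Let $\tau=\sum_k|\epsilon_k|$. By the Cauchy–Schwarz inequality,

$$
\frac{Y_0|\lambda_0|}{\kappa}\,\tau=\sum_k|u_k|\le\sqrt{\xi_b\,\xi_d}. \tag{18}
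$$

With $\sigma_{kl}=\sigma(M_l^2/M_k^2)$, Eq. (12) and the symmetry of $\sigma_{kl}$ give

$$
\sum_{k,l}\epsilon_k\epsilon_lF(M_k^2,M_l^2)=\sum_k\epsilon_kM_k^2\left[\frac{\epsilon}{2}+\sum_l\Big(\sigma_{kl}-\frac12\Big)\epsilon_l\right].
$$

Since $|\sigma_{kl}-\tfrac12|\le\tfrac12$, we obtain, for any spectrum,

$$
\big|\,h+a\epsilon-b\epsilon^2\,\big|\le\frac{c\,p}{2}\,\big(\tau+|\epsilon|\big). \tag{19}
$$

This bound is also optimal. One singlet saturates it at $\tau=|\epsilon|$. For $\tau>|\epsilon|$, take a heavy singlet with $|\epsilon_2|=(\tau+|\epsilon|)/2$ and a light one of opposite sign with $|\epsilon_1|=(\tau-|\epsilon|)/2$, saturating the Yukawa limit. The ratio of the two sides of Eq. (19) tends to one as $M_1/M_2\to0$. Equation (18) is an equality if both singlets have the same $|y_{kb}/y_{kd}|$. For $\epsilon=0$ the ratio is $1-\sigma(r)$, which exceeds 0.98 for masses of 1.5 and 45 TeV.

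We can now state what a low asymmetry implies. For a given $h\ne0$, define $\epsilon_0>0$ and two masses by

$$
b\,\epsilon_0^2+(a+cp)\,\epsilon_0=|h|,\qquad M_{\max}^2=\frac{p\Lambda^2}{\epsilon_0},\qquad M_{\rm can}^2=\Phi(0)\,\frac{c\,p^2\Lambda^2}{|h|}. \tag{20}
$$

For one singlet, the limits $|\epsilon|\ge\epsilon_0$ and $M\le M_{\max}$ follow directly from the known amplitude [8, 9]. For arbitrary $n$ there are three conclusions.

(i) Using $|\epsilon|\le(\tau+|\epsilon|)/2$ in Eq. (19), we find $\tau+|\epsilon|\ge2\epsilon_0$. Hence

$$
\sqrt{\xi_b\xi_d}+|U_{bd}|\ge\frac{2Y_0|\lambda_0|}{\kappa}\,\epsilon_0 . \tag{21}
$$

A model with $U_{bd}=0$ therefore needs $\sqrt{\xi_b\xi_d}$ to be at least twice the minimal FCNC of the one-singlet model. It also follows that $\tau\ge\epsilon_0$. Since $\tau M^2\le p\Lambda^2$, the lightest singlet is never heavier than $M_{\max}$.

(ii) If $M\ge\sqrt{w_c}\,M_{\max}=0.446\,M_{\max}$, the one-singlet bound $|\epsilon|\ge\epsilon_0$ holds for every $n$. Indeed, $w_0=\epsilon_0M^2/p\Lambda^2$ then lies between $w_c$ and 1. If $|\epsilon|<\epsilon_0$, the right-hand side of Eq. (17) is at most $(cp^2\Lambda^2/M^2)\,w_0=cp\,\epsilon_0$. This would give $|h|<a\epsilon_0+b\epsilon_0^2+cp\,\epsilon_0$, contradicting Eq. (20).

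(iii) The FCNC can vanish if and only if $M\le M_{\rm can}$. Necessity is Eq. (17) at $\epsilon=0$. For sufficiency, take two singlets with masses $M$ and $2.37M$ and with $\epsilon_2=-\epsilon_1$. The box is proportional to $\epsilon_1^2$, so it takes every complex value up to the bound.

Between the thresholds in (ii) and (iii), Eq. (17) gives a positive lower bound on $|\epsilon|$. For $|h|=0.1$ and $p=1$, direct evaluation of Eqs. (15), (17) and (20) yields:

| Lightest mass (TeV) | $\le10.7$ | 12 | 13 | 15 | 20.6 to 46 | $>46$ |
|---|---|---|---|---|---|---|
| Lower bound on $\lvert\epsilon\rvert$ | 0 | 0.07 | 0.10 | 0.14 | 0.16 | no solution |

To a good approximation the masses scale as $p/\sqrt{|h|}$, and the bounds on $\epsilon$ as $|h|/p$. The right-hand side of Eq. (21) is $2.8\times10^{-5}$.

The entries of the table are attained for real positive $h$. The extremal models have $h+a\epsilon$ aligned with $\epsilon^2$, so rotating $\epsilon$ produces any other phase of $h$, with a loss in $|h|$ of at most $2a|\epsilon|\simeq0.004$. For a pure shift of the mixing phase, the minimal $\epsilon$ of case (ii) has a phase near $\pm45^\circ$ modulo $180^\circ$. The $B_d\to\mu^+\mu^-$ rate is then about 0.8 or 1.25 times its SM value. In general the bound concerns the complex amplitude $1-\epsilon$, and the effect may appear in the CP asymmetry of the decay instead of its rate.

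The table can also be read as a limit on the spectrum. If $|h|=0.1$ were established together with $|\epsilon|<0.1$, then for $p\le1$ some singlet would have to be lighter than about 13 TeV, however many there are.

Reference [6] also concluded that a low asymmetry excludes new effects in $b\to s$, because one singlet satisfies $|U_{bd}U_{bs}|=\xi_b|U_{sd}|$. For $n=1$, this argument extends to any mass. Multiplying Eq. (8) by its $B_s$ counterpart gives

$$
\sqrt{|h_d+a\epsilon_d|\,|h_s+a\epsilon_s|}=\big(160\,\xi_b+0.51\,|y_b|^2\big)\,\frac{|U_{sd}|}{|\lambda_0^{bd}\lambda_0^{bs}|}, \tag{22}
$$

where $d$ and $s$ now label the two meson systems and $|\lambda_0^{bs}|=0.041$. With $\xi_b\le0.009$ and $|U_{sd}|\lesssim6\times10^{-6}$, as in Ref. [6], and $|y_b|\le1$, the right-hand side is about 0.03 at most.

For $n\ge2$ this exclusion is lost, since one singlet can couple to $b,d$ and another to $b,s$. However, Eqs. (17) and (19) apply to $B_s$ after replacing $\lambda_0$ and $p$ by their $b\to s$ analogues. In particular, $U_{bs}=0$ implies $|h_s|\le(0.71\ {\rm TeV}\times p_s/M)^2$ for any $n$.

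These inequalities are exact consequences of the one-loop amplitude in Eq. (8). That amplitude omits corrections of relative order $v^2/M^2$, and the QCD and Yukawa running between the heavy masses and the weak scale. We estimate that the running changes the numerical bounds by 10–20%, but we have not computed it. Optimality refers to the quantities that appear in each inequality. Further data, such as $D^0$ mixing, can only reduce the allowed region.

We conclude that the link between a low $a_{J/\psi}$ and tree-level FCNC survives for any number of singlet quarks precisely when the lightest is heavier than

$$
M_{\rm can}\simeq3.4\ {\rm TeV}\times\frac{p}{\sqrt{|h|}} .
$$

Above this mass, Eq. (17) gives the smallest departure from the SM in the $b\to d\,l\bar l$ amplitudes. Below it, the rare decays can be left untouched, but the diagonal $Z$ couplings must then deviate by at least the amount in Eq. (21).

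---

[1] LHCb Collaboration, Phys. Rev. Lett. **132**, 021801 (2024), arXiv:2309.09728.

[2] CMS Collaboration, arXiv:2612.15107.

[3] J. Charles *et al.*, Phys. Rev. D **102**, 056023 (2020), arXiv:2006.04824.

[4] LHCb Collaboration, arXiv:2611.00230.

[5] M. Beneke, C. Bobeth and R. Szafron, JHEP **10**, 232 (2019), arXiv:1908.07011.

[6] G. Barenboim, F. J. Botella and O. Vives, Phys. Rev. D **64**, 015007 (2001), hep-ph/0012197.

[7] G. Barenboim, F. J. Botella and O. Vives, Nucl. Phys. B **613**, 285 (2001), hep-ph/0105306.

[8] K. Ishiwata, Z. Ligeti and M. B. Wise, JHEP **10**, 027 (2015), arXiv:1506.03484.

[9] C. Bobeth, A. J. Buras, A. Celis and M. Jung, JHEP **04**, 079 (2017), arXiv:1609.04783.

[10] A. L. Cherchiglia, G. De Conto and C. C. Nishi, arXiv:2103.04798; M. Ahmady, M. Bibi and R. Sandapen, arXiv:2611.07317.

[11] J. M. Alves *et al.*, Phys. Rept. **1057**, 1 (2024), arXiv:2304.10561.

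[12] L. Di Luzio and M. Nardecchia, Eur. Phys. J. C **77**, 536 (2017), arXiv:1706.01868.

[13] T. Inami and C. S. Lim, Prog. Theor. Phys. **65**, 297 (1981).

[14] G. Barenboim and F. J. Botella, Phys. Lett. B **433**, 385 (1998), hep-ph/9708209.

[15] C. Bobeth, A. J. Buras, A. Celis and M. Jung, JHEP **07**, 124 (2017), arXiv:1703.04753.
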